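\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ini}{\mathrm{init}}
\newcommand{\Hone}{\mathcal{H}^1_T}
\newcommand{\Htwo}{\mathcal{H}^2_T}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the reduction of 2 by 2 Lotka--Volterra
reaction-diffusion systems to a scalar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Strugarek and Vauchelet states that, when two variants compete
strongly in a large population, the frequency of one of them approximately
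solves a scalar reaction-diffusion equation. We give a short proof.
Working with a rescaled density in place of the frequency keeps the system
semilinear. One energy inequality and Duhamel's formula then give the
convergence, together with an error estimate. The original statement needs two
corrections concerning the initial data, and we justify both by counterexamples.
\end{abstract}

\section{Introduction}

Two variants of a species that disperse in the same way and compete for
the same resources can be described by densities $n_1,n_2\ge 0$ solving
\begin{equation}\label{sys}
 \p_t n_i-\nabla\cdot(A(x)\nabla n_i)=n_i f_i^\e(n_1,n_2),
 \qquad t>0,\quad x\in\R^d,\quad i=1,2.
\end{equation}
Here $1/\e$ is the order of magnitude of the total population. In applications
this system is often replaced by one equation for the frequency
$p=n_1/(n_1+n_2)$,
\begin{equation}\label{scalar}
 \p_t p-\nabla\cdot(A(x)\nabla p)=r(p).
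\end{equation}
A leading example is the spread of the bacterium \textit{Wolbachia} among
mosquitoes, for which $r$ is bistable \cite{BT}.

Strugarek and Vauchelet \cite[Theorem 1]{SV} derived \eqref{scalar} from
\eqref{sys} in the limit $\e\to0$. They start from the exact equation for $p$,
which contains a product of two gradients, and combine two coupled energy
estimates. They then bound a time derivative, apply the Lions--Aubin lemma on
balls, extract a diagonal subsequence, estimate the tails, and pass to the
limit in a weak formulation. For the \textit{Wolbachia} nonlinearity, their
method has been adapted to controlled systems in bounded domains \cite{DHPV}
and to a space-dependent carrying capacity \cite{LVZ}.

The proof given here never uses the equation for $p$. A suitable constant
multiple $u$ of $n_1$ differs from $p$ by $O(\e)$, and it solves a semilinear
equation. In this variable the cross terms in the energy cancel exactly, and a
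single inequality gives all the integral bounds. Duhamel's formula then compares
$p$ directly with the solution of \eqref{scalar}. We need no uniform bound on a
time derivative, no subsequence, and no passage to the limit in an equation.
Rellich's theorem is used once, for the linear heat semigroup, and only because
the initial data are allowed to converge weakly.

The energy we use is that of \cite{SV}, evaluated at $u$ instead of $p$.
Controlling a fast variable by a Lyapunov function and a slow one by Gronwall's
lemma is a classical approach to Tikhonov's theorem \cite{Tikhonov}. For other
fast-reaction systems, see \cite{IMN,STT} for energy methods and \cite{KS} for a
Fenichel-type theory. The use of convexity in systems with a common diffusion
operator is also classical \cite{Weinberger}.

Read literally, the statement in \cite{SV} is false in two situations.
Strong convergence of $p$ on the whole space can fail if the initial frequency
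escapes to infinity. The reduction can also fail if the initial population lies
outside the range where the competition hypothesis is imposed. We prove all the
conclusions of \cite[Theorem 1]{SV} once these two situations are excluded, and
we give a necessary and sufficient condition for strong convergence on the whole
space.

Section \ref{sec:setting} contains the assumptions, the theorem and the two
counterexamples. Section \ref{sec:example} recalls the \textit{Wolbachia} model.
The whole proof is in Section \ref{sec:proof}. Section \ref{sec:gen} extends it
to imperfect transmission, and Section \ref{sec:conclusion} concludes.

\section{Setting of the problem}\label{sec:setting}

\subsection{System and assumptions}

The reduced total population and the frequency are
\[
 n^\e=\frac1\e-n_1^\e-n_2^\e,\qquad p^\e=\frac{n_1^\e}{n_1^\e+n_2^\e},
\]
and their initial values are denoted by $n^{\ini,\e}$ and $p^{\ini,\e}$.
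The following three assumptions are those of \cite{SV}.

\begin{assumption}[Diffusion]\label{ass:A}
The matrix $A(x)$ is symmetric, and $\zeta\cdot A(x)\zeta\ge\nu_0|\zeta|^2$
for some $\nu_0>0$ and all $x,\zeta\in\R^d$.
\end{assumption}

\begin{assumption}[Scaling]\label{ass:F}
There are $F_1,F_2\in\mathcal C^2(\R\times[0,1])$, independent of $\e$, with
\[
 f_i^\e(n_1,n_2)=F_i\Big(\frac1\e-n_1-n_2,\frac{n_1}{n_1+n_2}\Big).
\]
\end{assumption}

\begin{assumption}[Competition]\label{ass:H}
There is $B>0$ such that $H(n,p):=-pF_1(n,p)-(1-p)F_2(n,p)$ satisfies
$\p_nH(n,p)\le-B$ and $H(0,p)>0$ for all $n\ge0$ and $p\in[0,1]$.
\end{assumption}

Thus $H(\cdot,p)$ has a unique positive zero $h(p)$, and
$h\in\mathcal C^2([0,1])$ by the implicit function theorem. We set
\[
 r(p)=pF_1(h(p),p).
\]
Then $r(0)=0$ and $r(1)=-H(h(1),1)=0$.

For the equations to make sense, $A$ is understood to be measurable and locally
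bounded. No global upper bound is needed. Let
$a(v,w)=\int_{\R^d}A\nabla v\cdot\nabla w$, and let $V\subset H^1(\R^d)$ be the
closure of $\mathcal C_c^\infty(\R^d)$ for the norm
$(\|v\|_{L^2}^2+a(v,v))^{1/2}$. If $A$ is bounded, $V=H^1(\R^d)$.
We write $L=-\nabla\cdot(A\nabla)$ for the operator of the form $a$ on $V$, and
$S_t=e^{-tL}$. For $T>0$, put
\[
 \Hone=L^2(0,T;L^2(\R^d)),\quad \Htwo=L^2(0,T;H^1(\R^d)),\quad
 W=L^2(0,T;V)\cap H^1(0,T;V').
\]
The norms of $L^2(\R^d)$ and $\Hone$ are denoted by $\|\cdot\|$ and
$\|\cdot\|_T$, and $B_R=\{|x|<R\}$.

Solutions of \eqref{sys} are bounded nonnegative weak solutions of finite
energy, meaning that $n_1^\e$ and $n^\e-h(0)$ belong to $W$. They are unique by
Gronwall's lemma, since the functions $n_if_i^\e$ are Lipschitz on bounded subsets
of $\R_+^2$. Their existence for small $\e$ is part of Lemma \ref{lem:range}.

\subsection{Main result}

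Assumption \ref{ass:H} only concerns $n\ge0$. To allow initial values $n<0$,
we require that the population still decreases there:
\begin{equation}\label{range}
 \text{for some }\alpha\le0,\qquad n^{\ini,\e}\ge\alpha\ \text{ for all }\e,
 \qquad H>0\ \text{ on }[\alpha,0]\times[0,1].
\end{equation}
This is automatic if $n^{\ini,\e}\ge0$. It is also automatic for all uniformly
bounded data if $\p_nH\le0$ on $\R\times[0,1]$, as in the \textit{Wolbachia}
model.

\begin{theorem}\label{thm}
Let Assumptions \ref{ass:A}--\ref{ass:H} hold. Consider nonnegative initial data
for \eqref{sys} that satisfy \eqref{range} and
\begin{equation}\label{init}
 p^{\ini,\e}\rightharpoonup p^{\ini}\ \text{ in }L^2(\R^d),\qquad
 \sup_\e\big(\|p^{\ini,\e}\|+\|n^{\ini,\e}-h(0)\|_{L^2\cap L^\infty}\big)<\infty .
\end{equation}
Let $T>0$, and let $p^0$ be the unique solution of
\begin{equation}\label{limit}
 \p_tp^0+Lp^0=r(p^0),\qquad p^0(0)=p^{\ini}.
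\end{equation}
Then the following holds as $\e\to0$.
\begin{itemize}
\item[(a)] $n^\e-h(p^\e)\to0$ strongly in $\Hone$ and weakly in $\Htwo$.
\item[(b)] $p^\e\to p^0$ weakly in $\Htwo$, and strongly in
 $L^2((0,T)\times B_R)$ for every $R$.
\item[(c)] $p^\e\to p^0$ strongly in $\Hone$ if and only if
 $z^\e(t):=S_t(p^{\ini,\e}-p^{\ini})$ tends to $0$ in $\Hone$.
 This is the case whenever
 \begin{equation}\label{tight}
  \lim_{R\to\infty}\ \limsup_{\e\to0}\int_{|x|>R}(p^{\ini,\e})^2\,dx=0 .
 \end{equation}
\end{itemize}
Moreover, for small $\e$ and with $C$ independent of $\e$,
\begin{equation}\label{rate}
 \|n^\e-h(p^\e)\|_T\le C\sqrt\e,\qquad
 \|p^\e-p^0\|_T\le C\big(\sqrt\e+\|z^\e\|_T\big).
\end{equation}
\end{theorem}

Condition \eqref{tight} holds if the initial frequencies converge strongly in
$L^2(\R^d)$, or if they are supported in a fixed ball. The statement in \cite{SV}
consists of (a), (b) and the strong convergence in (c), with neither
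\eqref{range} nor \eqref{tight} assumed. The next two remarks show that neither
condition can simply be dropped. They are not used in the proof.

\begin{remark}[Escape to infinity]
Take $A=\mathrm{Id}$ and any admissible $F_1,F_2$. Let
$\phi\in\mathcal C_c(\R^d;[0,1])$ be nonzero, and choose $n^{\ini,\e}=h(0)$ and
$p^{\ini,\e}=\phi(\cdot-x_\e)$ with $|x_\e|\to\infty$. Then \eqref{range} and
\eqref{init} hold with $p^{\ini}=0$, so $p^0=0$. However,
$p^\e(t,\cdot+x_\e)$ is the frequency with initial value $\phi$. By (c), it
converges in $\Hone$ to the solution $q\neq0$ of \eqref{scalar} with
$q(0)=\phi$. Hence $\|p^\e-p^0\|_T\to\|q\|_T>0$.
The proof in \cite{SV} uses \eqref{tight} tacitly: the tail estimate in its
Step 2 has $p^{\ini}$ in place of $p^{\ini,\e}$.
\end{remark}

\begin{remark}[Negative values of $n$]
Take $d=1$, $A=1$, $n_1=0$ and $F_1=F_2=-H(n)$, where $H$ is smooth,
$H(n)=1-n$ for $n\ge0$, $H(n)<4(n+1)$ on $[-3,1]$, and $H(-4)=0$.
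Let $n^{\ini,\e}$ equal $-3$ on $[-2,2]$ and $1$ elsewhere.
All hypotheses except \eqref{range} hold, with $h=1$. The function $n^\e$ solves
$\p_tn-\p_{xx}n=(\frac1\e-n)H(n)$ and stays in $[-4,1]$.
Put $\psi(y)=-1-2\cos2y$ for $|y|\le\pi/2$ and $\psi=1$ elsewhere. Then
$\psi\in\mathcal C^{1,1}$, and $-\psi''=4(\psi+1)$ for $|y|<\pi/2$.
So, for small $\e$ and all $|x_0|\le1$, the function $\psi((x-x_0)/\sqrt\e)$ is a
stationary supersolution lying above $n^{\ini,\e}$. Evaluating it at $x_0$ gives
$n^\e\le-3$ on $(0,T)\times[-1,1]$, and (a) fails.
\end{remark}

\section{Application to \textit{Wolbachia}}\label{sec:example}

In the model of \cite[Section 3]{SV}, $n_1$ and $n_2$ are the densities of
infected and uninfected mosquitoes. After absorbing the resource parameter into
the densities, one has
\[
 F_1=(1-s_f)F_u\,n-\delta d_u,\qquad F_2=(1-s_hp)F_u\,n-d_u,
\]
with $F_u,d_u>0$, $\delta\ge1$ and $0\le s_f<s_h\le1$. Therefore
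\[
 H=d_u\big(1+(\delta-1)p\big)-F_uQ(p)\,n,\qquad
 Q(p)=(1-s_f)p+(1-p)(1-s_hp).
\]
Since $Q>0$ on $[0,1]$, Assumption \ref{ass:H} holds and \eqref{range} follows
from \eqref{init}. Theorem \ref{thm} applies with
\[
 r(p)=\delta d_us_h\,\frac{p(1-p)(p-\theta)}{Q(p)},\qquad
 \theta=\frac{s_f+\delta-1}{\delta s_h}.
\]
If the initial frequency does not depend on $\e$, it gives
$\|p^\e-p^0\|_T\le C\sqrt\e$.

\section{Proof of convergence}\label{sec:proof}

We use three standard facts about $L$, none of which involves $\e$. For the
first, see \cite[Chapter 1]{Davies}, \cite[Chapter XVIII]{DL} and
\cite[Section 6.1]{Pazy}.

\begin{itemize}
\item[(L1)] \emph{Duhamel's formula.} For $t>0$, $S_t$ is a self-adjoint,
positivity preserving contraction of $L^2(\R^d)$, and it is bounded from
$L^2(\R^d)$ to $V$. Given $v(0)\in L^2(\R^d)$ and $f\in\Hone$, the equation
$\p_tv+Lv=f$ has a unique solution in $W$, namely
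\[
 v=S_tv(0)+Gf,\qquad (Gf)(t):=\int_0^tS_{t-s}f(s)\,ds .
\]
By Picard iteration, existence and uniqueness extend to systems
$\p_tv+Lv=f(v)$ with $f$ globally Lipschitz and $f(0)=0$.

\item[(L2)] \emph{Maximum principle.} Let $v$ solve the scalar equation in (L1),
and let $c\ge0$. If $v(0)\le c$ and $f\le0$ on $\{v>c\}$, then $v\le c$.
(Test with $(v-c)_+$.)

\item[(L3)] \emph{Chain rule.} Let $v\in W^2$ be bounded, and let
$\Phi\in\mathcal C^2(\R^2)$ satisfy $\Phi(0)=0$ and $\nabla\Phi(0)=0$. Then
$\int\Phi(v)$ is absolutely continuous on $[0,T]$, with derivative
$\sum_j\langle\p_tv_j,\p_j\Phi(v)\rangle_{V',V}$.
(Mollify $v$ in time. The first factor converges strongly in $L^2(V')$ and the
second weakly in $L^2(V)$.)
\end{itemize}

Extend $r$ to a Lipschitz function that is constant on each side of $[0,1]$.
As a weak limit, $p^{\ini}$ takes values in $[0,1]$. So (L1) and (L2) show that
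\eqref{limit} has a unique solution $p^0\in W$, and that $0\le p^0\le1$.

Fix $N\ge\max(|\alpha|,\ \max h,\ \sup_\e\|n^{\ini,\e}\|_\infty)$, and assume
from here on that $\e\le1/(2N)$. There is $b>0$ such that, for
$(n,p)\in[\alpha,N]\times[0,1]$,
\begin{equation}\label{dissip}
 \frac1{2\e}\le\frac1\e-n\le\frac3{2\e},\qquad
 (n-h(p))\,H(n,p)\le-b\,(n-h(p))^2 .
\end{equation}
For $n\ge0$, the last inequality follows from $\p_nH\le-B$. For $n\le0$, it holds
because $H/(h(p)-n)$ is continuous and positive on $[\alpha,0]\times[0,1]$.
We omit the superscript $\e$ on solutions, and $C$ denotes constants independent
of $\e$.

\subsection{Estimates}

In the unknowns $(n_1,n)$, system \eqref{sys} reads
\begin{equation}\label{semilinear}
 \p_tn_1+Ln_1=n_1F_1(n,p),\qquad \p_tn+Ln=\Big(\frac1\e-n\Big)H(n,p).
\end{equation}

\begin{lemma}\label{lem:range}
The solution exists on $[0,T]$ and satisfies $\alpha\le n\le N$ and
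$0\le p\le1$.
\end{lemma}

\begin{proof}
Let $\tilde n$ be the projection of $n$ on $[\alpha,N]$, let
$\rho=\frac1\e-\tilde n$, and let $\tilde p$ be the projection of $n_1/\rho$ on
$[0,1]$. The right-hand sides of
\[
 \p_tn_1+Ln_1=\rho\,\tilde p\,F_1(\tilde n,\tilde p),\qquad
 \p_tn+Ln=\rho\,H(\tilde n,\tilde p)
\]
are globally Lipschitz in $(n_1,n)$ and vanish at $(0,h(0))$. By (L1), this system
has a solution with the given initial data and with $n_1,\,n-h(0)\in W$.

We now apply (L2). Since $H(N,\cdot)\le0\le H(\alpha,\cdot)$, we get
$\alpha\le n\le N$, so $\tilde n=n$. The source term of $n_1$ vanishes where
$n_1<0$, so $n_1\ge0$. The source term of $n_1+n$ is
$-\rho(1-\tilde p)F_2(n,\tilde p)$, which vanishes where $n_1+n>1/\e$, so
$n_1\le\rho$. Hence $\tilde p=p$, and we have solved \eqref{semilinear}.
\end{proof}

We divide $n_1$ by a constant upper bound for the total population, and set
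\[
 u=\frac{n_1}{1/\e+N},\qquad m=n-h(u).
\]
By \eqref{semilinear} and Lemma \ref{lem:range},
\begin{equation}\label{u}
 \p_tu+Lu=uF_1(n,p),\qquad p=\frac{1+\e N}{1-\e n}\,u,\qquad
 0\le p-u\le4N\e\,u .
\end{equation}
In particular $0\le u\le1$, so $m$ is well defined and $|m|\le2N$.

\begin{proposition}\label{prop:energy}
The functions $u$, $p$ and $n-h(p)$ are bounded in $\Htwo$ uniformly in $\e$,
and $\|n-h(p)\|_T\le C\sqrt\e$.
\end{proposition}

\begin{proof}
Let $K=1+2N\|h''\|_\infty$ and $E=\frac12\int_{\R^d}(m^2+Ku^2)$.
Test the equation for $n$ with $m$, and the equation for $u$ with
$\varphi=Ku-h'(u)m$. By (L3) applied to $(n-h(0),u)$,
\[
 E'+a(n,m)+a(u,\varphi)
 =\int_{\R^d}\Big(\frac1\e-n\Big)H(n,p)\,m+\int_{\R^d}uF_1(n,p)\,\varphi .
\]
We have $\nabla n=\nabla m+h'(u)\nabla u$ and
$\nabla\varphi=(K-h''(u)m)\nabla u-h'(u)\nabla m$. The cross terms cancel, and
\[
 a(n,m)+a(u,\varphi)=a(m,m)+\int_{\R^d}\big(K-h''(u)m\big)A\nabla u\cdot\nabla u
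 \ge\nu_0\big(\|\nabla m\|^2+\|\nabla u\|^2\big).
\]
On the right-hand side, $|uF_1(n,p)\varphi|\le C(u^2+m^2)$, while \eqref{u} and
\eqref{dissip} give
\[
 H(n,p)\,m\le H(n,u)\,m+C\e\,u|m|\le-b\,m^2+C\e\,u|m| .
\]
Using the bounds on $\frac1\e-n$ in \eqref{dissip}, we obtain
\begin{equation}\label{energy}
 E'+\nu_0\big(\|\nabla m\|^2+\|\nabla u\|^2\big)+\frac b{2\e}\|m\|^2\le CE .
\end{equation}
Since $u\le p$ and $|m|\le|n-h(0)|+Cu$, hypothesis \eqref{init} gives
$E(0)\le C$. By Gronwall's lemma, $E\le C$ on $[0,T]$. Integrating
\eqref{energy} then shows that $u$ and $m$ are bounded in $\Htwo$, and that
$\|m\|_T\le C\sqrt\e$. The claims follow, because \eqref{u} and $n=m+h(u)$ imply
\[
 p\le3u,\qquad |n-h(p)|\le|m|+C\e u,\qquad
 |\nabla n|+|\nabla p|\le C\big(|\nabla m|+|\nabla u|\big).\qedhere
\]
\end{proof}

\subsection{Convergence of the linear part}

If the initial frequencies converge strongly, the next lemma is immediate from
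$\|z^\e\|_T\le\sqrt T\,\|p^{\ini,\e}-p^{\ini}\|$.

\begin{lemma}\label{lem:z}
We have $|z^\e|\rightharpoonup0$ in $\Hone$. Under \eqref{tight}, we have
$\|z^\e\|_T\to0$.
\end{lemma}

\begin{proof}
Let $w^\e=p^{\ini,\e}-p^{\ini}$, and let $\chi_R$ be the indicator function of
$B_R$. For $t>0$, the operator $\chi_RS_t$ is compact on $L^2(\R^d)$ by (L1) and
Rellich's theorem. So is its adjoint $S_t\chi_R$. Since $w^\e\rightharpoonup0$,
both $\chi_RS_tw^\e$ and $S_t\chi_Rw^\e$ tend to $0$ in $L^2(\R^d)$, and hence in
$\Hone$ by dominated convergence.

The first limit holds for every $R$, and $z^\e$ is bounded in $\Hone$, so
$|z^\e|\rightharpoonup0$. The second limit gives
\[
 \limsup_{\e\to0}\|z^\e\|_T\le\sqrt T\,\limsup_{\e\to0}\|(1-\chi_R)w^\e\| .
\]
Under \eqref{tight}, the right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

\subsection{Duhamel's formula and proof of Theorem \ref{thm}}

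\begin{proof}[Proof of Theorem \ref{thm}]
A bounded family in $\Htwo$ that converges in the sense of distributions converges
weakly in $\Htwo$. So Proposition \ref{prop:energy} proves (a) and the first
estimate in \eqref{rate}. It also shows that the weak convergence in (b) follows
from the local strong convergence.

\medskip\noindent\textbf{Step 1: A pointwise bound on the error.}
Subtracting Duhamel's formulas for $u$ and $p^0$ gives
\begin{equation}\label{duhamel}
 p-p^0=z^\e+\eta^\e+G\big[r(p)-r(p^0)\big],
\end{equation}
where
\[
 \eta^\e=(p-u)-S_t\big(p^{\ini,\e}-u(0)\big)+G\big[uF_1(n,p)-pF_1(h(p),p)\big].
\]
The last bracket is at most $C(|p-u|+|n-h(p)|)$ in absolute value. Hence
\eqref{u} and Proposition \ref{prop:energy} yield $\|\eta^\e\|_T\le C\sqrt\e$.

Let $\ell$ be a Lipschitz constant of $r$. As $G$ preserves positivity,
\eqref{duhamel} implies
\[
 (\mathrm{Id}-\ell G)\,|p-p^0|\le|z^\e|+|\eta^\e| .
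\]
For $k\ge1$ we have $G^kf(t)=\int_0^t\frac{(t-s)^{k-1}}{(k-1)!}S_{t-s}f(s)\,ds$,
so $G^k$ has norm at most $T^k/k!$ on $\Hone$. Therefore
$\Gamma=(\mathrm{Id}-\ell G)^{-1}=\sum_{k\ge0}\ell^kG^k$ is a bounded, positivity
preserving operator on $\Hone$, independent of $\e$. Applying it, we find
\begin{equation}\label{key}
 |p-p^0|\le\Gamma\big(|z^\e|+|\eta^\e|\big)\qquad\text{a.e.\ in }(0,T)\times\R^d .
\end{equation}

\noindent\textbf{Step 2: Local and global convergence.}
Bounded operators are weakly continuous. By Lemma \ref{lem:z}, the right-hand
side of \eqref{key} thus tends weakly to $0$ in $\Hone$. Since $|p-p^0|\le1$,
\[
 \int_0^T\!\!\int_{B_R}|p-p^0|^2
 \le\int_0^T\!\!\int_{B_R}\Gamma\big(|z^\e|+|\eta^\e|\big)\longrightarrow0 ,
\]
which proves (b). Taking norms in \eqref{key} gives the second estimate in
\eqref{rate}. Conversely, \eqref{duhamel} gives
$\|z^\e\|_T\le(1+\ell T)\|p-p^0\|_T+C\sqrt\e$. These two inequalities and
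Lemma \ref{lem:z} prove (c).
\end{proof}

\section{Generalization to imperfect transmission}\label{sec:gen}

The estimates above involve $F_2$ only through $H$. We may therefore let the
first variant give birth to the second.

\begin{corollary}
Replace the reaction term of $n_2$ in \eqref{sys} by $(n_1+n_2)\,g(n,p)$, where
$g(n,1)\ge0$, and set $H=-pF_1-g$. In place of the regularity in Assumption
\ref{ass:F}, suppose that $F_1$ and $g$ are locally Lipschitz on $\R\times[0,1]$
and of class $\mathcal C^2$ on $\R_+\times[0,1]$. Then Theorem \ref{thm} remains
true.
\end{corollary}

\begin{proof}
In Lemma \ref{lem:range}, the source term of $n_1+n$ equals $-\rho\,g(n,1)\le0$
where $n_1+n>1/\e$, so (L2) still applies. Likewise $r(1)=-g(h(1),1)\le0$ still
gives $p^0\le1$. The rest of Section \ref{sec:proof} uses only \eqref{dissip},
the Lipschitz bounds on $F_1$ and $H$, and $h\in\mathcal C^2([0,1])$.
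\end{proof}

This covers the model with transmission failure rate $\mu\in[0,1]$ of
\cite[Section 5]{SV}, in which
\[
 F_1=(1-\mu)(1-s_f)F_u\,n_+-\delta d_u,\qquad
 g=F_u\,n_+\big((1-p)(1-s_hp)+\mu(1-s_f)p^2\big)-d_u(1-p).
\]

\section{Conclusion and perspectives}\label{sec:conclusion}

The reduction rests on two inequalities. By \eqref{energy}, the total population
relaxes to the value prescribed by the frequency. By \eqref{key}, the error on
the frequency is controlled by this relaxation and by the linear evolution of the
initial error.

We do not claim that the rate $\sqrt\e$ is optimal for $p^\e-p^0$. Our constants
also grow with $T$, so the argument does not address the convergence of traveling
waves and their speeds, a question raised in \cite{SV}.

\end{document}
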